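# Amalgamation of models and Keisler's order: an exact characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ulrich proved that if a low theory $T$ has $\mathcal P^-(k)$-amalgamation of models, then $T_{k,k-1}\not\trianglelefteq T$ in Keisler's order. We prove the converse, in ZFC and for all simple theories. The main step is a proof of Ulrich's conjecture that amalgamation of models is equivalent to the absence of certain hypergraph patterns. We also determine Keisler's order on all generic clique-free hypergraphs: $T_{n,k}\trianglelefteq T_{n',k'}$ if and only if $k\ge k'$.

## 1. Introduction

All theories are complete and countable. A regular ultrafilter $\mathcal U$ on $\lambda$ *saturates* $T$ if $M^\lambda/\mathcal U$ is $\lambda^+$-saturated for some, equivalently every, $M\models T$ [Ke]. We write $T\trianglelefteq T'$ if every regular ultrafilter that saturates $T'$ saturates $T$. For $n>k\ge2$, $T_{n,k}$ is the theory of the generic $k$-uniform hypergraph with no $n$-clique [H]. As in [U1], low theories are simple by definition.

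For simple $T$, let $\mathrm{AP}_k$ denote $\mathcal P^-(k)$-amalgamation of models: every independent system of models indexed by the proper subsets of a $k$-element set has an independent amalgam.

For $R\subseteq[X]^k$, call $S\subseteq[X]^{k-1}$ *safe for $R$* if no $v\in R$ has $[v]^{k-1}\subseteq S$. A theory *admits $\Delta_k$* if there is a formula $\varphi(x,y)$ with the following property. For every finite $X$ and $R\subseteq[X]^k$ there are tuples $b_u$, for $u\in[X]^{k-1}$, such that $\{\varphi(x,b_u):u\in S\}$ is consistent exactly when $S$ is safe for $R$. This is the pattern called $\Delta_{k+1,k}$ in [U1, U2].

### Previous results

Malliaris and Shelah [MS1] proved $T_{m+1,m}\not\trianglelefteq T_{k+1,k}$ for $m+1<k$. Ulrich showed that $T_{k+1,k}$ is least among the theories admitting $\Delta_k$ [U2], and proved the following.

**Fact 1** ([U1, Corollary 5.7, Theorems 12.8 and 12.9]). *Let $3\le k<\omega$.*

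1. *For simple $T$, each of the following conditions implies the next:*
   - *(A) $\mathrm{AP}_k$;*
   - *(B) $<k$-type amalgamation;*
   - *(C) in every forcing extension, the $(\lambda,\mu,\theta,k)$-coloring property for all $\lambda$, all regular uncountable $\theta$ and all $\mu=\mu^{<\theta}$;*
   - *(D) $T$ admits no $\Delta_m$ with $2\le m<k$.*
2. *Some regular ultrafilter saturates every low theory with $\mathrm{AP}_k$, but no nonlow theory and no theory failing (D). If there is a supercompact cardinal, the same holds with "simple" in place of "low".*
3. *$T_{m+1,m}\not\trianglelefteq T_{k+1,k}$ for $2\le m<k$.*

The implication (B)⇒(C) is due to Shelah and Ulrich [SU]. We will not need the definitions of (B) and (C). Ulrich conjectured that (A)–(D) are equivalent [U1, Conjectures 1.6 and 5.9].

Malliaris and Shelah later found continuum many classes in Keisler's order [MS2], and showed that the theories they used are incomparable with the simple $T_{n,k}$ [MS3]. To my knowledge, Fact 1 has remained the best result relating $\mathrm{AP}_k$ to Keisler's order, and the order on the $T_{n,k}$ had not been determined.

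### New results

**Theorem A.** *Let $T$ be simple and $3\le k<\omega$. Then $T$ has $\mathrm{AP}_k$ if and only if it admits no $\Delta_m$ with $2\le m<k$. Thus (A)–(D) are equivalent.*

**Theorem B.** *Let $3\le k\le n<\omega$.*

1. *If $T$ is simple and fails $\mathrm{AP}_k$, then $T_{n,k-1}\trianglelefteq T$.*
2. *If $T$ is low, then $T_{n,k-1}\not\trianglelefteq T$ if and only if $T$ has $\mathrm{AP}_k$.*
3. *Some regular ultrafilter saturates exactly the low theories with $\mathrm{AP}_k$.*

*If there is a supercompact cardinal, (2) and (3) also hold with "simple" in place of "low".*

**Theorem C.** *For all $n>k\ge2$ and $n'>k'\ge2$, we have $T_{n,k}\trianglelefteq T_{n',k'}$ if and only if $k\ge k'$.*

So the classes of the $T_{n,k}$ form one strictly descending chain, indexed by the arity alone. The members of this chain lying below a low theory are determined exactly by its amalgamation properties.

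Lowness and the supercompact cardinal enter only through Fact 1(2), and we do not remove them there. Sections 2–5 are in ZFC and do not use Fact 1.

For Theorem A we assume $\mathrm{AP}_n$ and consider two solutions of the same $n$-amalgamation problem that can be mixed in arbitrary patterns. Section 3 shows that $\mathrm{AP}_{n+1}$ follows if any two such solutions are interchangeable as faces of an $(n+1)$-amalgamation problem. Section 4 shows that they are interchangeable unless $T$ admits $\Delta_n$. Section 5 treats ultrafilters.

## 2. Independent systems

In Sections 2–4, $T$ is simple and $\downarrow$ denotes nonforking independence in a monster model. Tuples may be infinite, juxtaposition often denotes union, and $[n]=\{1,\dots,n\}$. Besides the usual forking calculus [KP], we use two standard facts.

**(F1)** Once $\mathrm{tp}(aC)$ is prescribed, $a\downarrow_Cb$ is a type-definable condition on $(a,C,b)$. Indeed, it says that $b$ satisfies no formula over $aC$ that forks over $C$.

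**(F2)** If $\pi(x,a_0)$ does not fork over $C$ and $(a_i)_{i<\omega}$ is $C$-indiscernible, then $\bigcup_i\pi(x,a_i)$ does not fork over $C$.

Let $P$ be a poset in which each element has finitely many predecessors. A family $(a_p)_{p\in P}$ is *independent* if $a_K\downarrow_{a_{K\cap L}}a_L$ for all downward closed $K,L\subseteq P$. Here $a_K=(a_p)_{p\in K}$.

**Lemma 2.1.**

(a) *If $P$ is finite and $p$ is maximal, the family is independent if and only if its restriction to $P\setminus\{p\}$ is independent and $a_p\downarrow_{a_{<p}}a_{P\setminus\{p\}}$.*

(b) *Suppose $P=K\cup L$ with $K,L$ downward closed, both restrictions are independent, and $a_K\downarrow_{a_{K\cap L}}a_L$. Then the family is independent.*

(c) *Once every $\mathrm{tp}(a_{\le p})$ is prescribed, independence is type-definable.*

*Proof.* (a) Necessity is clear. For sufficiency, take downward closed $K,L$, and delete $p$ from them to get $K',L'$. We may assume $p\in K$. From $a_p\downarrow_{a_{K'}}a_{L'}$ and $a_{K'}\downarrow_{a_{K'\cap L'}}a_{L'}$ we get $a_K\downarrow_{a_{K'\cap L'}}a_{L'}$. If $p\in L$, move $a_p$ into the base.

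(b) Add the elements $p$ of $L\setminus K$ one at a time, in an order extending that of $P$. If $L'\supseteq K\cap L$ is the part of $L$ already present, then $a_p\downarrow_{a_{<p}}a_{L'}$ and $a_p\downarrow_{a_{L'}}a_K$. Apply transitivity, (a) and finite character.

(c) This follows from (a), (F1) and finite character. ∎

A *complex* is a nonempty family of finite sets, called faces, that is closed under subsets. The *simplex* $\langle X\rangle$ consists of all finite subsets of $X$. For finite $V$, let $\partial V$ be the family of proper subsets of $V$. Put $K*L=\{s\cup t:s\in K,\ t\in L\}$.

A *system* on a complex $K$ assigns to each $s\in K$ the type of an independent family $(M_t)_{t\subseteq s}$ of enumerated models, with $M_t\prec M_{t'}$ for $t\subseteq t'$. These types must be compatible with restriction. A *realization* is an independent family $(M_s)_{s\in K}$ having all these types. Thus $\mathrm{AP}_n$ says that every system on $\partial[n]$ is realizable; compare [U1, Lemma 3.2]. The independence theorem gives $\mathrm{AP}_3$.

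By Lemma 2.1(c), a system is realizable if its finite subsystems are. A system on $\langle X\rangle$ is called a *full system on $X$*. It is always realizable, and we identify it with a realization.

Every realization can be *completed* to a full system. Treat the missing faces $s$ in order of size, and choose a model $M_s$ containing $M_{\partial s}$, independent over $M_{\partial s}$ from everything chosen earlier.

We say that a system has $F$ *on $s$* if its restriction to $\langle s\rangle$ is a copy of $F$ under the evident correspondence of vertices.

Let $M$ be a system on $\langle X_1\rangle\cup\dots\cup\langle X_m\rangle$, with the $X_i$ finite. Its *coarsening* is
$$M^\circ_u=M_{\bigcap_{i\notin u}X_i}\qquad(u\subsetneq[m]).$$
When the complements of the $X_i$ partition the vertex set, this *merges* each block into a single vertex. We merge vertices of full systems in the same way. Empty blocks are allowed.

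**Lemma 2.2.** *$M^\circ$ is a system on $\partial[m]$, and it is realizable if and only if $M$ is. Consequently, $\mathrm{AP}_n$ implies that every system on a union of at most $n$ simplices is realizable.*

*Proof.* The map $u\mapsto\bigcap_{i\notin u}X_i$ preserves intersections, so coarsening preserves independence. Conversely, a realization of $M^\circ$ gives embeddings of the $M_{X_i}$ that agree on the $M_{X_i\cap X_j}$. Applying Lemma 2.1(b) $m-1$ times shows that they realize $M$. For the last assertion, repeat simplices if necessary, and use compactness if they are infinite. ∎

**From now until the end of Section 4, fix $n\ge3$ and assume $\mathrm{AP}_n$.**

**Lemma 2.3.** *Let $A,I_1,\dots,I_{n-1}$ be disjoint. Among the finite subsets of their union, let $K_0$ consist of those meeting each $I_j$ in at most one point, and $K_1$ of those disjoint from some $I_j$. Every system on $K_0$, and every system on $K_0\cup K_1$, is realizable.*

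*Proof.* We may assume all the sets are finite. Number each $I_j$ by positive integers. The *top* of a face $s$ is the set of maxima of the nonempty sets $s\cap I_j$. List the possible tops in nondecreasing order of the sum of their numbers. A subface of $s$ then has the same top as $s$ or an earlier one.

We extend the system one top $R$ at a time. Let $X_R$ be the largest set with top $R$. If $X_R$ belongs to the original complex, there is nothing to do. Otherwise, the subsets of $X_R$ already treated are exactly the subsets of $A\cup R$ and of the sets $X_R\setminus\{r\}$, for $r\in R$. These are at most $n$ simplices. Realize the system on them and complete it to $\langle X_R\rangle$. At the end we have a full system. ∎

A topological group is *extremely amenable* if each of its continuous actions on a nonempty compact Hausdorff space has a fixed point. The automorphism group of the Fraïssé limit of a Ramsey class of finite ordered structures is extremely amenable [KPT]. Examples are $\mathrm{Aut}(\mathbb Q,<)$ and its square.

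A system is *invariant* under a group acting on its vertices if each group element $\gamma$ carries the type assigned to $s$ to the type assigned to $\gamma s$.

**Lemma 2.4.** *Let an extremely amenable group $\Gamma$ act on a countable linear order $X$ by automorphisms, with open point stabilizers. Let $M$ be an invariant system on an invariant complex $K\subseteq\langle X\rangle$. Suppose some realization of $M$ satisfies a given invariant set $\Sigma$ of formulas. Then $M$ extends to an invariant full system on $X$ satisfying $\Sigma$.*

*Proof.* By Lemma 2.1(c), the complete types of realizations satisfying $\Sigma$ form a nonempty compact space. The action of $\Gamma$ on it is continuous. Take a realization whose type is a fixed point.

Let $s$ be a minimal missing face, and choose a model $M_s\supseteq M_{\partial s}$. For $s'\in\Gamma s$, all group elements taking $s$ to $s'$ induce the same bijection, and $M_{\partial s'}\equiv M_{\partial s}$. Successively choose copies $M_{s'}$ with $M_{s'}M_{\partial s'}\equiv M_sM_{\partial s}$, each independent over $M_{\partial s'}$ from the realization and the earlier copies.

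This gives an invariant system on $K\cup\Gamma s$ with a realization satisfying $\Sigma$. Repeat $\omega$ times, so that every finite set is treated. Each formula of $\Sigma$ involves finitely many vertices, so it holds in the resulting full system. ∎

Let $N$ be a full system on a finite set $V$, and let $K\subseteq\langle V\rangle$ be a complex. A family of tuples $(z_t)_{t\in K}$ is *free over $N$* if the $N_t$ and $z_t$ together form an independent family. Here, for $s\subseteq t$, we place $N_s$ below $N_t$ and $z_t$, and $z_s$ below $z_t$.

Enumerate $K$ as $t_1=\emptyset,t_2,\dots,t_r$, compatibly with inclusion. By Lemma 2.1(a), freeness means
$$z_{t_j}\ \downarrow_{N_{t_j}z_{\partial t_j}}\ N_V\,z_{t_1}\cdots z_{t_{j-1}}\qquad(1\le j\le r).\tag{1}$$
For a new vertex $\infty$, a realization of a system $M$ on $\partial(V\infty)$ is thus a copy of $M|V$ together with a free family $z_t=M_{t\infty}$, $t\subsetneq V$, having the prescribed types.

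**Lemma 2.5.** *Let $|V|=n$, and let $N,N'$ be full systems on $V$ inducing the same system on $\partial V$. Let $(z_t)_{t\subsetneq V}$ be such that $(z_t)_{t\subseteq u}$ is free over $N|u$ for each $u\subsetneq V$. Assume either*

(i) *$z_\emptyset\subseteq N_\emptyset$, or*

(ii) *$N'=N$ and $z_\emptyset\downarrow_{N_\emptyset}N_V$.*

*Then there is $(z'_t)_{t\subsetneq V}$ free over $N'$ with $(N'_t,z'_t)_{t\subseteq u}\equiv(N_t,z_t)_{t\subseteq u}$ for every $u\subsetneq V$.*

*Proof.* Enumerate $\partial V$ as above, and put $N^0=N$. For $j=1,\dots,r$, and for $u\subseteq V$ in order of size, choose a model $N_u^j$ containing
$$N_u^{j-1}\ \cup\ \bigcup_{w\subsetneq u}N_w^j\ \cup\ \bigcup\{z_{t_i}:i\le j,\ t_i\subseteq u\}.$$
Choose it independent over this set from $N_V$, all the $z_t$, and all earlier choices. When the displayed set is just $N_u^{j-1}$, take $N_u^j=N_u^{j-1}$. This happens whenever $t_j\not\subseteq u$, and in case (i) it happens for $j=1$.

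Order the models by the product order on their two indices, and place $z_{t_i}$ below $N_w^j$ when $i\le j$ and $t_i\subseteq w$. For each $u\subsetneq V$, Lemma 2.1(a) shows that the tuples $N_w^i,z_w$ with $w\subseteq u$ form an independent family. In particular, $N^j|u$ is free over $N^{j-1}|u$, and
$$z_{t_j}\downarrow_{N_{t_j}z_{\partial t_j}}N^{j-1}_{t_j}.\tag{2}$$

We now construct increasing full systems $L^0=N',L^1,\dots,L^r$ on $V$, with $L^j$ free over $L^{j-1}$, such that
$$(L_w^{j-1},L_w^j)_{w\subseteq u}\equiv(N_w^{j-1},N_w^j)_{w\subseteq u}\qquad(u\subsetneq V).$$
In case (i), take $L^1=N'$. In case (ii), take $L^1=N^1$, which is free over $N$ by Lemma 2.1(a).

For $j>1$, define a system as follows. On $\langle V\rangle$ use $L^{j-1}$. For each $i\in V\setminus t_j$, on $\langle(V\setminus\{i\})\infty\rangle$ use $w\mapsto N_w^{j-1}$ and $w\infty\mapsto N_w^j$. Since $t_j\ne\emptyset$, there are at most $n$ simplices, so this system has a realization extending $L^{j-1}$.

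Let $L_w^j$ be the model at $w\infty$ whenever that face is present. This covers every $w\subsetneq V$ containing $t_j$. For the remaining $w\subsetneq V$, put $L_w^j=L_w^{j-1}$. Let $L_V^j$ be any model containing all the others. These last additions satisfy (1) trivially, so $L^j$ is as required.

Let $z'_{t_j}$ be the copy of $z_{t_j}$ in $L^j_{t_j}$. The required equalities of types hold. By freeness, $z'_{t_j}\downarrow_{L^{j-1}_{t_j}}L_V^{j-1}$. Together with the copy of (2), this gives (1) for $z'$ over $N'$. ∎

## 3. Mixable fillings

A *filling* is a full system on an $n$-element set $V$. Its *boundary* is the induced system on $\partial V$.

Fillings $F,G$ with the same boundary are *mixable* if the following holds. Whenever $(I_v)_{v\in V}$ are disjoint finite sets and each transversal is assigned either $F$ or $G$, the resulting system on the partial transversals is realizable.

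Consider the following statement.

> **(H)** If $F,G$ are mixable, and a realizable system on $\partial(V\infty)$ has $G$ on $V$, then it remains realizable when $G$ is replaced by $F$.

The goal of this section is to derive $\mathrm{AP}_{n+1}$ from (H).

**Lemma 3.1.** *Let $v\in V$ and $Q=V\setminus\{v\}$. Suppose that for each finite $I$ there is a system on $\langle I\rangle*\partial Q$ with the following property: for every $S\subseteq I$, it extends to a full system on $I\cup Q$ having $F$ on $iQ$ for $i\in S$, and $G$ on $iQ$ for $i\notin S$. Then $F,G$ are mixable.*

*Proof.* Given an assignment, take $I=I_v$. For each transversal $q$ of the other $n-1$ parts, put the appropriate extension on $I\cup q$. Apply Lemma 2.3 with $A=I$. ∎

Write $V=Q\cup\{a\}$. Call $(F,G)$ a *head–tail pair* if there is a system $Y$ on $\langle\{a_i:i<\omega\}\rangle*\partial Q$ such that:

- $Y$ is invariant under order-preserving partial maps of the indices;
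- $Y$, together with $F$ on $a_0Q$ and $G$ on every $a_iQ$ with $i>0$, is a realizable system.

The next proposition turns this single pattern into all patterns. It does so by applying (H) to a different pair of fillings.

**Proposition 3.2.** *Assume (H). If $(F,G)$ is a head–tail pair, then $F,G$ are mixable.*

*Proof.* Write $Q=\{b,c\}\cup Z$, where $|Z|=n-3$. Fix a nonempty finite set $B$ of copies of the vertex $b$. We verify the hypothesis of Lemma 3.1 for $v=b$ and $I=B$.

Let $J=\mathbb Q\times\mathbb Q$, ordered lexicographically, so that $J\cong\mathbb Q$. Put $A=\{a_i:i\in J\}$ and $C=\{c_j:j\in J\}$. By invariance, we may regard $Y$ as a system on $\langle A\rangle*\partial Q$.

*Step 1: a diagonal system.* For each $j\in J$ there is a full system $Y_j$ on $A\cup Q$ extending $Y$, with $F$ on $a_jQ$ and $G$ on $a_iQ$ for $i>j$. Indeed, compactness and completion give such a full system on $\{a_i:i\ge j\}\cup Q$. Its union with $Y$ lies on $n$ simplices, so Lemma 2.2 applies.

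Use Lemma 2.3 with the parts $B$, $C$ and $\{z\}$, for $z\in Z$. On $K_0$ put the system having $Y_j$ on $A\,b\,c_jZ$ for each $b\in B$ and $j\in J$. It is realizable.

Its restriction to $K_0\cap K_1$ consists of copies of $Y$. This restriction is invariant under $\mathrm{Aut}(J)^2$, acting separately on $A$ and $C$. By Lemma 2.4, it extends to a full system $W$ on $ABCZ$ with the same invariance.

By Lemma 2.3 again, the union of $W|K_1$ and our system on $K_0$ is realizable. Keep only $W|K_1$ and the assignments
$$F\text{ on }a_jbc_jZ,\qquad G\text{ on }a_ibc_jZ\quad(i>j),\qquad b\in B.\tag{3}$$
This subsystem is invariant under the diagonal action of $\mathrm{Aut}(J)$. Extend it to a diagonally invariant full system $D$ on $ABCZ$.

*Step 2: shifting the diagonal on part of $B$.* Take new sets of vertices
$$A'=\{\alpha_l:l\in\mathbb Q\},\qquad C^0=\{\gamma_l:l\in\mathbb Q\},\qquad C^1=\{\delta_l:l\in\mathbb Q\},$$
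and let $X=A'BC^0C^1Z$. Define injections $g_0,g_1:X\to ABCZ$. Both fix $BZ$, send $\alpha_l$ to $a_{(l,2)}$, and send $\gamma_l$ to $c_{(l,0)}$. They differ on $C^1$:
$$g_0(\delta_l)=c_{(l,2)},\qquad g_1(\delta_l)=c_{(l,1)}.$$
They induce the same order on $C^0\cup C^1$.

Let $D_0,D_1$ be the pullbacks of $D$ along $g_0,g_1$. They agree on each of the following kinds of face:

- faces disjoint from $C^1$, since $g_0=g_1$ there;
- faces disjoint from $B$ or omitting a point of $Z$, by the invariance of $W$;
- faces disjoint from $A'$, by the invariance of $D$.

Fix a partition $B=B_0\sqcup B_1$. Put $D_1$ on $X\setminus B_0$. Put $D_0$ on $X\setminus B_1$, on $X\setminus C^1$, and on each $X\setminus\{z\}$ for $z\in Z$. By the first two observations, these assignments are compatible.

There are $3+|Z|=n$ simplices, so this system is realizable. It is invariant under $\mathrm{Aut}(\mathbb Q)$ acting on the index $l$. Extend it to an invariant full system $D^*$ on $X$.

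*Step 3: applying (H).* Merge each of $B_0,B_1$ to one vertex. Then $D^*$ has a filling $\Phi$ on $B_0B_1\gamma_lZ$ and a filling $\Psi$ on $B_0B_1\delta_lZ$. Neither depends on $l$.

By the third observation, $D^*$ agrees with $D_0$ on
$$\langle C^0\cup C^1\rangle*\partial(\{B_0,B_1\}\cup Z).$$
On this complex it is therefore invariant under all order-preserving partial maps of $C^0\cup C^1$. Increasing sequences in $C^0\cup C^1$ realize every finite pattern of $\gamma$'s and $\delta$'s. So $\Phi,\Psi$ have the same boundary and, by Lemma 3.1, are mixable.

Let $U=\alpha_0\delta_0BZ$. Restrict $D^*$ to the $n+1$ simplices obtained by deleting from $U$ one of
$$\{\alpha_0\},\quad B_0,\quad B_1,\quad\{\delta_0\},\quad\{z\}\ (z\in Z).$$
On $U\setminus\{\alpha_0\}$, replace $D^*$ by $D_0$. This is compatible with the other simplices, and in the coarsening it replaces $\Psi$ by $\Phi$. By (H) and Lemma 2.2, the result is realizable. Complete it to a full system on $U$.

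On $\langle B\rangle*\partial(\alpha_0\delta_0Z)$, this full system equals $D_0$, which does not depend on the partition of $B$. By (3), on $\alpha_0b\delta_0Z$ it has $F$ when $b\in B_0$ and $G$ when $b\in B_1$. Lemma 3.1 applies. ∎

We obtain head–tail pairs from ultrapowers. Given a model $M$ and ultrafilters $\mathcal U_1,\dots,\mathcal U_j$, define the *tower* $(E_s)_{s\subseteq[j]}$ by
$$E_\emptyset=M,\qquad E_{s\cup\{i\}}=(E_s)^{\mathcal U_i}\quad\text{for }s\subseteq[i-1],$$
with the natural embeddings. Thus $E_s$ is the ultrapower of $M$ by the Fubini product of the $\mathcal U_i$, $i\in s$.

Merging a final segment of the vertices gives another tower. Repeating the last ultrafilter $\omega$ times gives an infinite tower that is invariant under order-preserving partial maps of the repeated vertices.

**Lemma 3.3.** *Towers are independent.*

*Proof.* Regard a tower as its largest model with predicates for the others. We show by induction on $j$ that every ultrapower of a tower on $[j]$ is independent. This includes the tower itself. The case $j=0$ is trivial.

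An ultrapower of a tower on $[j+1]$ consists of two ultrapowers $E'\prec E''$ of a tower on $[j]$, where the extension is elementary in the language with the predicates. Both are independent by induction. We check that $E''$ is free over $E'$.

Fix an enumeration of $\langle[j]\rangle$ compatible with inclusion. Let $t$ be a face and $K$ the set of earlier faces. Independence of $E''$ gives
$$E''_t\downarrow_{E'_tE''_{\partial t}}E''_K.$$
By elementarity, $\mathrm{tp}(E''_tE''_K/E'_{[j]})$ is finitely satisfiable in $E'_tE'_K$. Hence $E''_t\downarrow_{E'_tE''_K}E'_{[j]}$. Transitivity gives (1). ∎

**Proposition 3.4.** *(H) implies $\mathrm{AP}_{n+1}$.*

*Proof.* For $1\le j\le n$, say that a system $M$ on $\partial[n+1]$ has *level $j$* if $M|[j]$ is isomorphic to a tower. We first show, by downward induction on $j$, that every system of level $j$ is realizable.

Let $M$ have level $j$, witnessed by $\mathcal U_1,\dots,\mathcal U_j$. Put $V=[n]$, $\infty=n+1$ and $F=M|V$. Realize the restriction of $M$ to the $n$ maximal simplices containing $\infty$, and complete it. Let $G$ be the resulting filling on $V$. It has the same boundary as $F$. By (H) and Proposition 3.2, it suffices to show that $(F,G)$ or $(G,F)$ is a head–tail pair.

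Put $Q=V\setminus\{j\}$. Let $E$ be the infinite tower on $[j-1]\cup\{a_i:i<\omega\}$ that extends $M|[j-1]$ and uses $\mathcal U_j$ at every $a_i$.

*Case $j=n$.* We show that $(G,F)$ is a head–tail pair, with $Y$ the restriction of $E$. Fix $m\ge1$. Consider the system having $G$ on $a_0Q$, and agreeing with $E$ on
$$\langle a_1\cdots a_mQ\rangle\ \cup\ \bigl(\langle a_0\cdots a_m\rangle*\partial Q\bigr).\tag{4}$$
Since $E$ has $F$ on each $a_iQ$, it suffices to realize this system. By Lemma 2.2, we may merge $a_1,\dots,a_m$.

Let $\mathcal W$ be the $m$-th Fubini power of $\mathcal U_n$. Inside $G_V^{\mathcal W}$, put $z_t=G_t^{\mathcal W}$ for $t\subsetneq V$. For $u\subsetneq V$, the family $(G_t,z_t)_{t\subseteq u}$ is the tower prescribed by $E$, since $G|u=F|u$. It is independent by Lemma 3.3. Also $z_\emptyset\downarrow_{G_\emptyset}G_V$, by finite satisfiability. Lemma 2.5(ii) gives the required realization.

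*Case $j<n$.* We show that $(F,G)$ is a head–tail pair. Since $G|[j]=F|[j]$, the tower $E$ is compatible with putting $G$ on every $a_iQ$.

The resulting system is realizable. Indeed, given a suitable full system on $a_0\cdots a_{m-1}Q$, amalgamate it with the two simplices on $[j-1]a_0\cdots a_m$ and $a_mQ$, and continue. Reindexing by $\mathbb Q$ and applying Lemma 2.4, we extend this system to an order-invariant full system $E^+$.

For $m\ge1$, put $F$ on $a_0Q$ and $E^+$ on (4). Merge $a_1,\dots,a_m$ to a vertex $a^*$. Since $[j-1]\subsetneq Q$, the resulting system is a tower on the $j+1$ vertices $1,\dots,j-1,a_0,a^*$. After relabeling, it has level $j+1$, so it is realizable by induction. Thus the restriction of $E^+$ witnesses that $(F,G)$ is a head–tail pair.

*Reduction to level 1.* Let $M$ be any system on $\partial[n+1]$, and put $R=\{2,\dots,n+1\}$. Every elementary extension of a model embeds over it into an ultrapower, so we may assume $M_{\{1\}}\prec M_\emptyset^{\mathcal U}$. Add a vertex $1'$, with $M_{\{1'\}}=M_\emptyset$ and $M_{\{1,1'\}}=M_\emptyset^{\mathcal U}$.

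For nonempty $s\subsetneq R$, in order of size, extend the system to $s\cup\{1,1'\}$. This is possible because the part already defined lies on the $|s|+1\le n$ simplices with vertex sets $s\cup\{1\}$ and $(s\setminus\{r\})\cup\{1,1'\}$, for $r\in s$.

Merging $1$ and $1'$ gives a system of level 1. Hence the extended system is realizable, and so is $M$. ∎

## 4. If (H) fails, then $T$ admits $\Delta_n$

A *grid* is a linear order partitioned into consecutive parts $w^1<\dots<w^n$, with some transversals *marked*. A *wall* is a set that misses one part and meets each other part in one point.

**Lemma 4.1.** *Suppose there are formulas $\varphi_j(x,y_j)$, $j\in[n]$, with the following property. For every finite grid, one can assign an instance $\varphi_u(x)$ of $\varphi_j$ to each wall $u$ missing part $j$, so that $\{\varphi_u:u\in S\}$ is inconsistent exactly when $S$ contains all walls of some marked transversal. Then the theory admits $\Delta_n$. This holds for any theory and any $n\ge2$.*

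*Proof.* Given a finite $X$ and $R\subseteq[X]^n$, order $X$ and form a grid on $X\times[n]$. Mark $\{(x_1,1),\dots,(x_n,n)\}$ when $x_1<\dots<x_n$ and $\{x_1,\dots,x_n\}\in R$.

For $u\in[X]^{n-1}$, let $u^j$ be the wall obtained by placing the elements of $u$, in increasing order, in the parts other than $j$. The formulas $\bigwedge_j\varphi_{u^j}(x)$ are instances of a single formula, and they witness $\Delta_n$. ∎

Finite grids form a Ramsey class, by the Nešetřil–Rödl theorem [NR]; see also [CPT, Appendix A]. So Lemma 2.4 applies to the automorphism group of their Fraïssé limit $I$. The device of homogenizing along a generic hypergraph and changing one edge at a time is familiar from the theory of $n$-dependence [CPT].

**Proposition 4.2.** *If $T$ does not admit $\Delta_n$, then (H) holds.*

*Proof.* Let $F,G$ be mixable. Put $F$ on the marked transversals of $I$ and $G$ on the unmarked ones. This system is realizable by compactness. Extend it to an invariant full system $N$ on $I$.

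By universality and homogeneity of $I$, we obtain a full system $N[w]$ on every grid $w$, compatibly with embeddings of grids. In this proof, "nonforking" means nonforking over $N_\emptyset$. We use the following consequence of (F2).

> $(*)$ Suppose a grid consists of a finite set $D$ and infinite sequences $J^j$, one in each part. Suppose all order-preserving partial maps of the $J^j$, extended by the identity on $D$, are partial isomorphisms. Let $v$ be a transversal of the $J^j$, and let $p$ be a nonforking type over $N_{Dv}$. Then the union of the copies of $p$ over the $N_{Dh}$, for all transversals $h$ of the $J^j$, is nonforking.

To prove $(*)$, apply (F2) successively to $J^1,\dots,J^n$.

**Claim 1.** *Let $w'$ be obtained from a finite grid $w$ by marking one further transversal $v=\{v_1,\dots,v_n\}$. For every complete nonforking type $p$ over $N[w]$, some nonforking type over $N[w']$ agrees with $p$ on each $N[w\setminus\{v_j\}]$.*

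Suppose $p$ is a counterexample. Let $\bar d=(d_i)_{i<\kappa}$ be realizations of $p$ independent over $N[w]$, where $\kappa$ is a sufficiently large regular cardinal. Then $q=\mathrm{tp}(\bar d/N[w])$ is nonforking, and the $d_i$ are independent over $N_\emptyset$.

The $n$ restrictions of $q$, transported to $N[w']$, are jointly inconsistent. Otherwise, by local character and transitivity, some term of a realization would be independent from $N[w']$ over $N_\emptyset$, contrary to the choice of $p$. So there are formulas $\varphi_j(x,e_j)\in q$, with $x$ finite and $e_j\in N[w\setminus\{v_j\}]$, whose copies in $N[w']$ are jointly inconsistent. We show that they satisfy the hypothesis of Lemma 4.1.

Put $D=w\setminus v$. Given a finite grid $J$, form a grid $w(J)$ on $D\cup J$ by substituting $J^j$ for $v_j$. Mark transversals inside $J$ as in $J$. Mark any other transversal exactly when its image under the collapse $J^j\to\{v_j\}$ is marked in $w$.

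If $u$ is a wall of $J$ missing part $j$, then $D\cup u\cong w\setminus\{v_j\}$. Let $\varphi_u$ be the corresponding copy of $\varphi_j(x,e_j)$ in $N[w(J)]$. If $h$ is a marked transversal of $J$, then $D\cup h\cong w'$, so the formulas on its walls are jointly inconsistent.

Now suppose $S$ does not contain all walls of any marked transversal of $J$. We prove that $\{\varphi_u:u\in S\}$ is nonforking, by induction on the number of marked transversals of $J$. If there are none, enlarge the parts to infinite sequences and apply $(*)$ to $q$.

Otherwise, choose a marked $h$ and an index $j_0$ with $h\setminus\{h_{j_0}\}\notin S$. Let $J^-$ be $J$ with $h$ unmarked, and put $X=D\cup J$. By induction, the formulas have a realization $d$ over $N[w(J^-)]$ whose type is nonforking. Extend $N[w(J^-)]$ to a full system on $X\infty$ with $d\in N_{\{\infty\}}$.

Keep this system on the $n-1$ simplices $\langle(X\setminus\{h_j\})\infty\rangle$ with $j\ne j_0$, and put $N[w(J)]$ on $X$. These assignments are compatible, and Lemma 2.2 realizes them. Every $u\in S$ omits some $h_j$ with $j\ne j_0$, because $|u|=n-1$ and $u\ne h\setminus\{h_{j_0}\}$. So the new copy of $d$ satisfies every $\varphi_u$ with $u\in S$, and its type is nonforking.

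This completes the induction. By Lemma 4.1, $T$ admits $\Delta_n$, a contradiction. Claim 1 is proved.

**Claim 2.** *Let $p$ be a complete nonforking type over $G_V$. For unmarked transversals $v$ of $I$, let $p_v$ be its copy over $N_v$. Then $\bigcup_vp_v$ is nonforking.*

It suffices to prove this for each finite grid. With no marks, it follows from $(*)$. Now add the marks one at a time, using Claim 1. Any transversal that remains unmarked omits a vertex of the newly marked one, so the type over it is preserved. Claim 2 is proved.

To prove (H), let $M$ be a realized system on $\partial(V\infty)$ with $G$ on $V$. Apply Claim 2 to $p=\mathrm{tp}(M_{\{\infty\}}/G_V)$. Then apply Lemma 2.4, with $\infty$ a fixed vertex and $\Sigma=\bigcup_vp_v$. This extends $N$ to an invariant full system on $I\infty$ in which $N_{\{\infty\}}$ realizes every $p_v$.

Choose one unmarked and one marked transversal, and identify each with $V$. For the unmarked one, write $G_t=N_t$ and $P_t=N_{t\infty}$. For the marked one, write $F_t=N_t$ and $P'_t=N_{t\infty}$. By invariance,
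$$(G_t,P_t)_{t\subseteq u}\equiv(F_t,P'_t)_{t\subseteq u}\qquad(u\subsetneq V).\tag{5}$$

Since $P_\emptyset$ realizes $p$, there is a copy $z=(z_t)_{t\subsetneq V}$ of $(M_{t\infty})_{t\subsetneq V}$ over $G_V$ with $z_\emptyset=P_\emptyset$. Choose it with $z\downarrow_{G_VP_\emptyset}P_V$. As $z$ is free over $G$, transitivity gives
$$z_{t_j}\downarrow_{G_{t_j}z_{\partial t_j}}P_V\,z_{t_1}\cdots z_{t_{j-1}}\qquad(j>1).\tag{6}$$
In particular, $z$ is free over $P$. Lemma 2.5(i) gives a family $z'$ free over $P'$, with the same types as $z$ on all proper faces.

By (5) and (6), we have $z'_t\downarrow_{F_tz'_{\partial t}}P'_t$ for $t\ne\emptyset$. Also, $z'_\emptyset=N_{\{\infty\}}$ is independent from $F_V$ over $F_\emptyset$. By transitivity, $z'$ is free over $F$. Thus $F$ and $z'$ realize the system obtained from $M$ by replacing $G$ with $F$. ∎

Propositions 3.4 and 4.2 together give the following.

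**Theorem 4.3.** *Let $n\ge3$. A simple theory that has $\mathrm{AP}_n$ but not $\mathrm{AP}_{n+1}$ admits $\Delta_n$.*

## 5. Saturating the hypergraph theories

Fix a regular ultrafilter $\mathcal U$ on $\lambda$. A set is *small* if it has size at most $\lambda$, *internal* if it is a $\mathcal U$-ultraproduct of sets, and *pseudofinite* if it is a $\mathcal U$-ultraproduct of finite sets. By regularity, every small subset of an internal set lies in a pseudofinite subset. Following [U2], we express saturation by extension properties of internal sets.

Let $m\ge k\ge2$ and $R\subseteq[X]^k$. Call $S\subseteq[X]^{k-1}$ *$m$-safe for $R$* if there is no $w\in[X]^m$ with $[w]^k\subseteq R$ and $[w]^{k-1}\subseteq S$. Consider the property

> $P(k,m)$: for every pseudofinite $X$ and internal $R\subseteq[X]^k$, each small $m$-safe set is contained in an internal $m$-safe set.

Write $P_k$ for $P(k,k)$. Note that $k$-safe means safe.

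**Lemma 5.1.** *For every $k\ge2$, $P_k$ implies the following.*

(a) *Disjoint small subsets of a pseudofinite set can be separated by an internal set.*

(b) *$P_{k+1}$.*

(c) *$P(k,m)$ for all $m\ge k$.*

*Proof.* (a) Let $A_0,A_1\subseteq Y$ be the given sets. Put $X=Y\times[k]$ and $R=\{\{y\}\times[k]:y\in Y\}$. Let $u_{y,j}=\{y\}\times([k]\setminus\{j\})$. The set
$$\{u_{y,1}:y\in A_0\}\cup\{u_{y,j}:y\in A_1,\ j>1\}$$
is small and safe. If $S'$ is an internal safe extension, then $\{y:u_{y,1}\in S'\}$ contains $A_0$ and misses $A_1$.

(b) Let $R\subseteq[X]^{k+1}$ be internal, and let $S\subseteq[X]^k$ be small and safe for $R$. Put $A=\bigcup S$. By (a), choose an internal $S_0\subseteq[X]^k$ with $S_0\cap[A]^k=S$. On $X\times X$, define
$$R_1=\{\{x\}\times v:\ v\in S_0,\ \{x\}\cup v\in R\},$$
$$S_1=\{\{x\}\times(v\setminus\{x\}):\ x\in v\in S\}.$$
Then $R_1$ is an internal $k$-uniform hypergraph and $S_1$ is small.

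The set $S_1$ is safe for $R_1$. Otherwise, all $(k-1)$-subsets of some $\{x\}\times v\in R_1$ belong to $S_1$. Then $v\subseteq A$, so $v\in S$. Hence all $k$-subsets of $\{x\}\cup v\in R$ belong to $S$, a contradiction.

Let $S'_1\supseteq S_1$ be internal and safe for $R_1$. Put
$$S'=\{v\in S_0:\ \{x\}\times(v\setminus\{x\})\in S'_1\text{ for all }x\in v\}.$$
This set is internal and contains $S$. Suppose $w\in R$ and $[w]^k\subseteq S'$, and pick $x\in w$. Then $\{x\}\times(w\setminus\{x\})$ belongs to $R_1$ and has all its $(k-1)$-subsets in $S'_1$, a contradiction. So $S'$ is safe for $R$.

(c) We induct on $m-k$, simultaneously for all $k$. The case $m=k$ is trivial. Let $m>k$, and let $S$ be small and $m$-safe for an internal $R\subseteq[X]^k$. The small hypergraph
$$R_0=\{v\in R:[v]^{k-1}\subseteq S\}$$
has no $m$-clique. That is, it is $m$-safe for $[X]^{k+1}$.

By (b) and the induction hypothesis, $P(k+1,m)$ holds. So $R_0$ extends to an internal $R'\subseteq[X]^k$ with no $m$-clique. Now $S$ is safe for $R\setminus R'$, so it extends to an internal $S'$ that is safe for $R\setminus R'$.

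If an $m$-set $w$ had $[w]^k\subseteq R$ and $[w]^{k-1}\subseteq S'$, then $[w]^k\subseteq R'$, which is impossible. So $S'$ is $m$-safe for $R$. ∎

Part (a) below, and the case $n=k+1$ of (b) and (c), are essentially in [U2].

**Proposition 5.2.** *Let $n>k\ge2$.*

(a) *If $\mathcal U$ saturates a theory admitting $\Delta_k$, then $P_k$ holds.*

(b) *$T_{n,k}$ admits $\Delta_k$.*

(c) *$\mathcal U$ saturates $T_{n,k}$ if and only if $P_k$ holds.*

*Proof.* (a) Let $(X,R)$ be an ultraproduct of finite $k$-uniform hypergraphs. In a model $M$ of the theory, choose witnesses to $\Delta_k$ for each factor. Their ultraproducts give tuples $b_u$ in $M^\lambda/\mathcal U$, for $u\in[X]^{k-1}$.

If $S$ is small and safe, then $\{\varphi(x,b_u):u\in S\}$ is finitely satisfiable by Łoś's theorem. Let $c$ realize it. Then $\{u:\varphi(c,b_u)\}$ is internal, contains $S$, and is safe by Łoś's theorem.

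(b) We apply Lemma 4.1. Given a finite grid with $k$ parts, add a set $Z$ of $n-k-1$ vertices. Take as edges the marked transversals, together with all $k$-sets that meet $Z$ and meet each part at most once.

A clique of size at least $k$ meets each part at most once. So there is no $n$-clique, and the $(n-1)$-cliques are exactly the sets $Z\cup v$ with $v$ marked. Embed this hypergraph in a model of $T_{n,k}$.

For a wall $u$, let $\varphi_u(x)$ say that $x$ forms an edge with every $(k-1)$-subset of $u\cup Z$. A set $\{\varphi_u:u\in S\}$ is inconsistent exactly when it requires $x$ to complete an $(n-1)$-clique. This happens exactly when $S$ contains all walls of a marked transversal.

(c) Necessity follows from (a) and (b). Assume $P_k$. Let $M\models T_{n,k}$, and let $p(x)$ be a nonalgebraic complete 1-type over a small set $A\subseteq M^\lambda/\mathcal U$. Choose a pseudofinite $X$ with $A\subseteq X\subseteq M^\lambda/\mathcal U$, and let $R$ be the edge relation on $X$.

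By quantifier elimination, $p$ is determined by the set $S$ of those $u\in[A]^{k-1}$ for which $p$ says that $\{x\}\cup u$ is an edge. This set is $(n-1)$-safe for $R$. By Lemma 5.1(c) and (a), there is an internal $(n-1)$-safe $S'$ with $S'\cap[A]^{k-1}=S$.

By the extension axioms and Łoś's theorem, some $c\notin X$ forms an edge with $u\in[X]^{k-1}$ exactly when $u\in S'$. This $c$ realizes $p$. ∎

## 6. Proofs of the main theorems

**Proof of Theorem A.** One direction is Fact 1(1). Conversely, suppose $T$ fails $\mathrm{AP}_k$. Since $\mathrm{AP}_3$ holds, there is $m$ with $3\le m<k$ such that $T$ has $\mathrm{AP}_m$ but not $\mathrm{AP}_{m+1}$. By Theorem 4.3, $T$ admits $\Delta_m$. ∎

**Proof of Theorem B.** (1) By Theorem A, $T$ admits $\Delta_m$ for some $m\le k-1$. A regular ultrafilter saturating $T$ has $P_m$ by Proposition 5.2(a), and hence $P_{k-1}$ by Lemma 5.1(b). By Proposition 5.2(c), it saturates $T_{n,k-1}$.

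For (2) and (3), take the ultrafilter of Fact 1(2). By Theorem A, it saturates exactly the low theories with $\mathrm{AP}_k$, which proves (3). It does not saturate $T_{n,k-1}$, since that theory admits $\Delta_{k-1}$. Together with (1), this proves (2). The argument with a supercompact cardinal is identical. ∎

**Proof of Theorem C.** By Proposition 5.2(c), the class of $T_{n,k}$ depends only on $k$. If $k\ge k'$, then $P_{k'}$ implies $P_k$, so $T_{n,k}\trianglelefteq T_{n',k'}$. If $k<k'$, Fact 1(3) gives $T_{n,k}\not\trianglelefteq T_{n',k'}$. ∎
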